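\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
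\numberwithin{equation}{section}

\title{Approximate controllability of cubic Schr\"odinger equations
on tori by the coupling constant alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the cubic Schr\"odinger equation on a flat torus when the only
control is the time-dependent coefficient of the nonlinearity. On the
circle, and on almost every flat torus of any dimension $d$, we determine
the closure in $H^s$, $s>d/2$, of the attainable set of every initial
state. The only obstructions are mass, momentum, and the translation and
reflection symmetries of the initial state. In particular, a state without
symmetries can be steered arbitrarily close to any state with the same mass
and momentum, at every sufficiently large time, by a control that is
arbitrarily small in $C^r$. On the circle, arbitrarily weak modulations of
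the integrable defocusing equation also suffice. The proof isolates
individual four-wave interactions by means of the nonlinear rotation of the
Fourier modes.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $G$ be a real symmetric positive definite $d\times d$ matrix, and let
$\Delta=\sum_{a,b}G_{ab}\p_a\p_b$ on $\T^d=\R^d/2\pi\Z^d$. The Laplacian of
any flat torus can be written in this way. We study the equation
\begin{equation}\label{E:0.1}
i\p_t\psi=-\Delta\psi+u(t)|\psi|^2\psi,\qquad \psi(0)=\psi^0,
\end{equation}
in $H^s=H^s(\T^d;\C)$, where $s>d/2$. The control is the real function
$u(t)$, and there is no external potential or force. For a Bose--Einstein
condensate, $u$ is proportional to the scattering length, which is tuned by
a uniform magnetic field near a Feshbach resonance~\cite{Ino,KTFM}. The
problem is to find out which states can be prepared with this single
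spatially homogeneous control. We make the following assumption.
\begin{itemize}
\item[(H)] The numbers $G_{ab}$, $1\le a\le b\le d$, are linearly
independent over $\mathbb Q$.
\end{itemize}
It holds for almost every $G$, and it always holds when $d=1$.

There are some evident obstructions. Write
$\psi=\sum_{k\in\Z^d}\psi_ke^{ik\cdot x}$. The mass and the momentum
$$
M(\psi)=\sum_k|\psi_k|^2,\qquad P(\psi)=\sum_kk|\psi_k|^2
$$
are conserved for every control. Moreover, a solution retains the
symmetries of its initial state. To describe them, we call
$\{k:\psi_k\ne0\}$ the \emph{spectrum} of $\psi\ne0$, and we denote by
$\Lambda(\psi)$ the smallest coset of a subgroup of $\Z^d$ containing it. A
\emph{reflection} is an operator of the form
\begin{equation}\label{E:0.2}
(R\psi)_k=\gamma e^{i\theta\cdot k}\psi_{c-k},
\qquad c\in\Z^d,\quad\theta\in\R^d,\quad|\gamma|=1.
\end{equation}
We say that $\psi\ne0$ is \emph{asymmetric} if $\Lambda(\psi)=\Z^d$ and no
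reflection fixes $\psi$. Equivalently, $\psi$ is proportional neither to
$\psi(x+a)$ with $a\ne0$ in $\T^d$, nor to $e^{ic\cdot x}\psi(b-x)$ with
$c\in\Z^d$ and $b\in\T^d$. Asymmetric states form an open dense subset of
$H^s$.

Fix an integer $r\ge0$ and a number $\delta>0$, and let
$$
\cU=\{u\in C_c^\infty((0,\infty);\R):\|u\|_{C^r}<\delta\}.
$$

\begin{maintheorem}
Assume \textup{(H)} and let $s>d/2$. Let $\psi^0\in H^s$ be asymmetric, and
let $\psi^1\in H^s$ have the same mass and momentum as $\psi^0$. For every
$\e>0$ there is $T_*>0$ with the following property. For each $T\ge T_*$
there is a control $u\in\cU$ supported in $(0,T)$ such that the solution of
\eqref{E:0.1} exists on $[0,T]$ and
$$
\|\psi(T)-\psi^1\|_s<\e.
$$
Conversely, if $\psi^0\ne0$ is not asymmetric, then some state with the same
mass and momentum cannot be approximately reached from $\psi^0$, whatever
the time and the size of the control.
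\end{maintheorem}

No genericity condition other than asymmetry is imposed on $\psi^0$. It may
have zeros or be a trigonometric polynomial, and it may be large. The numbers
$r$ and $\delta$ are arbitrary. Theorem~\ref{T:3.1} is a more general
version, which describes the attainable set of \emph{every} initial state.
It applies, for instance, to a condensate in a one-dimensional box with hard
walls; see Remark~\ref{R:3.5}.

On the circle, the coupling may instead be kept arbitrarily close to a given
positive constant (Theorem~\ref{T:3.2}). The unperturbed equation is then
integrable, and all its solutions are almost periodic. Nevertheless, for
every asymmetric initial state there is a modulation of the coupling,
tending to zero with all its derivatives, for which the solution is dense in
its level set of mass and momentum (Corollary~\ref{C:3.4}).

We do not obtain controllability in small time with large controls. Nor do
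we treat other powers of the nonlinearity, or tori that violate (H), such as
the square torus with $d\ge2$.

\subsection*{Previous work}

Equation~\eqref{E:0.1} is the basic model of \emph{nonlinearity
management}~\cite{KTFM}. Rapidly oscillating coefficients are studied by
averaging in~\cite{PKF,CS}, and the related problem of dispersion management
in~\cite{ASS}. Optimal control problems in which the coupling is a control
are considered analytically in~\cite{WZF} and numerically in~\cite{HYR}.
Transport of atoms in a driven lattice by varying the interaction is
simulated in~\cite{MA}. These works do not determine which states are
attainable. To our knowledge, this question was open even on the circle.

The controllability theorems that we know for nonlinear Schr\"odinger
equations use controls with a spatial structure. Additive forces acting on
low modes are treated in~\cite{Sar}. Local exact controllability is proved
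with a potential in~\cite{BL} and with a moving wall in~\cite{BLT}. With
finitely many potentials, small-time control of the phase is obtained
in~\cite{DN}. Global approximate controllability in $H^s$ is proved
in~\cite{N1} for nowhere vanishing states on $\T^d$, and in~\cite{N2} for all
states on the circle. The latter paper also gives global exact
controllability with five potentials; see~\cite{BDR} for related exact
results with singular potentials. In all these papers the controls break the
translation invariance of the equation. In~\eqref{E:0.1} they do not, and
the only available phase is a multiple of $|\psi|^2$, which depends on the
state.

We use several known ideas. Selecting a transition by averaging at its
frequency is standard in linear quantum control~\cite{CMSB}. Using the
quartic normal form to separate linear frequencies goes back to KAM
theory~\cite{KP}. The passage from a Lie rank condition to approximate
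controllability through normals to a closed set is the infinite-dimensional
Chow--Rashevskii argument of~\cite{DS,KL}. In the proof of
Theorem~\ref{T:3.2}, we alternate short uncontrolled steps with correcting
phases, as in~\cite[Appendix~A.1]{N1} and~\cite[Proposition~2.2]{N2}. The
new part of the paper is the verification of the rank condition at every
state, in Sections~\ref{S:2} and~\ref{SS:3.2}.

\subsection*{From the coupling constant to single interactions}

\emph{Step~1. Linear frequencies.} The free flow is recurrent, so controls
can be applied one after another as if no time had passed. Averaging then
gives access to the sum of all four-wave interactions with a prescribed
linear frequency. This sum is in general infinite, since a translation of the
four wave vectors does not change the frequency.

\medskip\noindent
\emph{Step~2. Nonlinear frequencies.} Under (H), the interactions of
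frequency zero rotate each mode at a speed determined by its amplitude. The
interactions that convert two modes of maximal amplitude into a pair of
distant modes have an extremal nonlinear frequency. This allows us to
isolate them, however degenerate the rest of the state is. Their brackets
rotate the distant pairs, and these rotations isolate all interactions
between two fixed modes and two distant ones, up to one mirror symmetry.

\medskip\noindent
\emph{Step~3. The rank condition.} We show that either the mirror ambiguity
can be removed, or the state is fixed by a reflection. In both cases, every
normal to the closure of the attainable set is a combination of the
differentials of mass and momentum.

\medskip
Section~\ref{S:1} collects the notation and some facts about invariant
closed sets. Section~\ref{S:2} is devoted to the isolation of interactions.
The controllability results are stated in general form and proved in
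Section~\ref{S:3}. The Appendix contains the proofs of three auxiliary
lemmas.

\section{Preliminaries}\label{S:1}

From now on, (H) holds and $s>d/2$.

\subsection{Quartets and symmetries}

We regard $H^s$ as a real Hilbert space with
$\|\psi\|_s^2=\sum_k(1+|k|^2)^s|\psi_k|^2$, and we write
$$
I_k=|\psi_k|^2,\qquad q(k)=k\cdot Gk,\qquad S_t=e^{it\Delta}.
$$
The Hamiltonian field $X_F$ of a real function $F$ has the components
$-i\,\p F/\p\bar\psi_k$. The Poisson bracket is
$\{F,F'\}=i\sum_k(\p_{\psi_k}F\,\p_{\bar\psi_k}F'
-\p_{\bar\psi_k}F\,\p_{\psi_k}F')$.

A \emph{quartet} $\mu=(j,l;k,k')$ consists of an unordered \emph{upper} pair
$j,l$ and an unordered \emph{lower} pair $k,k'$ of points of $\Z^d$ with
$j+l=k+k'$. Its monomial and its frequency are
$m_\mu=\psi_j\psi_l\bar\psi_k\bar\psi_{k'}$ and
\begin{equation}\label{E:1.1}
\omega_\mu=q(j)+q(l)-q(k)-q(k')
=\tfrac12\big(q(j-l)-q(k-k')\big)=2(j-k)\cdot G(j-k').
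\end{equation}
Let $2b_\mu\in\{1,2,4\}$ be the number of orderings of the two pairs. For a
set $\cQ$ of quartets, put
$$
F_\cQ=\sum_{\mu\in\cQ}b_\mu m_\mu.
$$
Since $s>d/2$, Young's inequality shows that the fields of $\Real F_\cQ$
and $\Imag F_\cQ$ are continuous cubic maps of $H^s$, with bounds independent
of $\cQ$. Let $A$ be the sum over all quartets, and $A_\omega$ the sum over
those of frequency $\omega$. Then
\begin{equation}\label{E:1.2}
X_A(\psi)=-i|\psi|^2\psi,\qquad
A\circ S_t=\sum_\omega e^{-i\omega t}A_\omega.
\end{equation}
Set $X_t=X_{A\circ S_t}=S_{-t}\circ X_A\circ S_t$. The function
$y(t)=S_{-t}\psi(t)$ satisfies the ordinary differential equation
\begin{equation}\label{E:1.3}
\dot y=u(t)X_t(y).
\end{equation}
Hence \eqref{E:0.1} is locally well posed in $H^s$. For $u\in\cU$, we denote
by $W_u(\psi^0)$ the value of $y$ after the control has been switched off,
provided that the solution exists until then. The map $W_u$ is continuous on
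its domain, which is open.

\begin{lemma}\label{L:1.1}
\textup{(i)} If $N$ is a rational symmetric matrix and $\tr(GN)=0$, then
$N=0$. In particular, $q(v)=q(v')$ with $v,v'\in\Z^d$ implies $v'=\pm v$.

\textup{(ii)} We have $A_0=M^2-\frac12\sum_kI_k^2$.

\textup{(iii)} There are times $\tau_n\to\infty$ such that
$S_{\pm\tau_n}\to\Id$ strongly in $H^s$.
\end{lemma}

\begin{proof}
Assertion (i) restates (H). If $\omega_\mu=0$, then (i) and \eqref{E:1.1}
give $j-l=\pm(k-k')$, so the two pairs coincide. This proves (ii). For
(iii), use Dirichlet's theorem to choose $\tau_n\to\infty$ with
$\tau_nG_{ab}\to0$ modulo $2\pi$ for all $a,b$.
\end{proof}

For $\psi\ne0$, let $E(\psi)$ be the closed subspace of states that have
spectrum in $\Lambda(\psi)$ and are fixed by every reflection fixing $\psi$.
Let
$$
\Sigma(\psi)=\{\varphi\in E(\psi):M(\varphi)=M(\psi),\
P(\varphi)=P(\psi)\}.
$$
When $\psi$ is asymmetric, this is a full level set of $(M,P)$.

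\begin{lemma}\label{L:1.2}
The set $\Sigma(\psi)$ is invariant under \eqref{E:1.3} and under the flow
of each $X_t$. The set of asymmetric states is open. Both this set and its
complement are invariant under \eqref{E:0.1}.
\end{lemma}

\begin{proof}
The functions $M$ and $P$ Poisson commute with all $m_\mu$. A coset
containing three vertices of a quartet contains the fourth. Let $R$ be given
by \eqref{E:0.2}, and let $\sigma k=c-k$ act on quartets vertex by vertex.
Then
\begin{equation}\label{E:1.4}
m_\mu\circ R=m_{\sigma\mu},\qquad
\omega_{\sigma\mu}=\omega_\mu,\qquad b_{\sigma\mu}=b_\mu.
\end{equation}
As $R$ is unitary in $L^2$, it commutes with $X_t$. This proves the first
assertion. The last one follows, since $S_t$ preserves spectra,
$S_tRS_{-t}$ is a reflection, and \eqref{E:1.3} can be solved in both time
directions.

The condition $\Lambda(\psi)=\Z^d$ is open, because it is ensured by
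finitely many nonzero coefficients. If $R\psi=\psi\ne0$, then
$c=2P(\psi)/M(\psi)$, while $(\theta,\gamma)$ ranges over a compact torus.
Hence the states fixed by some reflection form a closed subset of
$H^s\setminus\{0\}$.
\end{proof}

\subsection{Tangent fields and normals}

Let $\cC$ be a closed subset of a real Hilbert space $E$. A smooth vector
field $Y$ is \emph{tangent} to $\cC$ on an open set $U$ if
$$
\dist(\varphi+hY(\varphi),\cC)=o(h)\quad\text{as }h\to0,
\qquad\varphi\in\cC\cap U,
$$
where $h$ takes both signs. By the Bony--Brezis theorem~\cite{Bre}, this holds
if and only if the local flow of $Y$ in $U$ preserves $\cC$. We shall use the
following consequences.
\begin{itemize}
\item Tangent fields can be multiplied by smooth functions. They can be
added, as one sees by composing their flows.
\item A smooth field that is a pointwise limit of tangent fields is tangent.
The same is then true of integrals of tangent fields with respect to a
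parameter.
\item The pull-back of a tangent field by a diffeomorphism preserving $\cC$
is tangent. Therefore, so is the Lie bracket of two tangent fields.
\end{itemize}

A \emph{normal} to $\cC$ at $\varphi\in\cC$ is a functional $\ell\in E^*$
such that $\ell(\psi-\varphi)\le o(\|\psi-\varphi\|)$ as $\psi\to\varphi$ in
$\cC$. A normal vanishes on the value at $\varphi$ of every tangent field.
The $C^1$ diffeomorphisms preserving $\cC$ carry normals to normals. The next
two lemmas are proved in the Appendix.

\begin{lemma}\label{L:1.3}
Let $\varphi\in\cC$, and let $(g_n)$ be a countable family of smooth complex
functions on $E$. There is a $C^1$ diffeomorphism $w$ of $E$, with
$w(\cC)=\cC$ and $\varphi'=w(\varphi)$ arbitrarily close to $\varphi$, such
that
$$
g_n(\varphi')=0\quad\Longrightarrow\quad
\dd g_n(\varphi')\,Y(\varphi')=0
$$
for every $n$ and every field $Y$ tangent to $\cC$ near $\varphi'$.
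\end{lemma}

\begin{lemma}\label{L:1.4}
Let $\mathcal N\subset E$ be a connected smooth submanifold of finite
codimension that meets $\cC$. Suppose that, for every
$\varphi\in\cC\cap\mathcal N$, the set $\cC$ is contained in $\mathcal N$
near $\varphi$, and every normal to $\cC$ at $\varphi$ vanishes on
$T_\varphi\mathcal N$. Then $\mathcal N\subset\cC$.
\end{lemma}

\section{Isolation of four-wave interactions}\label{S:2}

In this section, $\cC\subset H^s$ is a closed set to which all the fields
$X_t$, $t\ge0$, are tangent, and $\varphi\in\cC\setminus\{0\}$ is fixed.

\subsection{Filtering by nonlinear frequencies}

The sets
$$
U_\eta=\{\psi\in H^s:\sup_k|I_k(\psi)-I_k(\varphi)|<\eta\}
$$
are open neighborhoods of $\varphi$, invariant under rotations of the Fourier
coefficients.

\begin{definition}
A complex function $F$ is \emph{admissible} if the Hamiltonian fields of
$\Real F$ and $\Imag F$ are smooth and tangent to $\cC$ on some $U_\eta$.
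\end{definition}

Admissible functions form a complex vector space, closed under conjugation
and Poisson brackets. By assumption, $A\circ S_t$ is admissible for $t\ge0$.
By \eqref{E:1.2},
$$
A_\omega=\lim_{T\to\infty}\frac1T\int_0^Te^{i\omega t}A\circ S_t\,\dd t.
$$
The corresponding fields converge at every point of $H^s$. This is clear at
trigonometric polynomials, and the general case follows from the uniform
cubic bounds. Hence \emph{every $A_\omega$ is admissible}.

For a real sequence $\nu=(\nu_k)$ and $\mu=(j,l;k,k')$, we write
$\langle\nu,\mu\rangle=\nu_j+\nu_l-\nu_k-\nu_{k'}$.

\begin{lemma}\label{L:2.2}
Let $Z$ be either $-A_0$ or an admissible real polynomial in finitely many
$I_k$, and let $\nu_k=\p Z/\p I_k$. Suppose that $F_\cQ$ is admissible and
that $\cQ=\cQ'\sqcup\cQ''$, where the sets
$$
\{\langle\nu(\varphi),\mu\rangle:\mu\in\cQ'\},\qquad
\{\langle\nu(\varphi),\mu\rangle:\mu\in\cQ''\}
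$$
are at positive distance. Then $F_{\cQ'}$ is admissible.
\end{lemma}

\begin{proof}
The flow of $X_Z$ is $(\Psi_\tau\psi)_k=e^{-i\tau\nu_k(\psi)}\psi_k$. It
preserves $U_\eta$, and hence $\cC\cap U_\eta$ when $\eta$ is small. Since it
is symplectic, the functions
$$
F_\cQ\circ\Psi_\tau
=\sum_{\mu\in\cQ}e^{-i\tau\langle\nu,\mu\rangle}b_\mu m_\mu
$$
are admissible, with $\eta$ independent of $\tau$. The map
$\nu:H^s\to\ell^\infty$ is smooth. Thus, at a fixed point, the fields of
these functions are continuous in $\tau$ and have norm $O(1+|\tau|)$.

The two sets in the statement are bounded. Choose $g\in C_c^\infty(\R)$ equal
to $1$ near the closure of the first and to $0$ near the closure of the
second. Write $g(y)=\int e^{-i\tau y}h(\tau)\,\dd\tau$ with a Schwartz
function $h$. If $\eta$ is small, $\langle\nu(\psi),\mu\rangle$ is close to
$\langle\nu(\varphi),\mu\rangle$ uniformly in $\mu$ and $\psi\in U_\eta$.
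Therefore
$$
\int h(\tau)F_\cQ\circ\Psi_\tau\,\dd\tau
=\sum_{\mu\in\cQ}g(\langle\nu,\mu\rangle)b_\mu m_\mu=F_{\cQ'}
\quad\text{on }U_\eta,
$$
and the fields of the left-hand side are tangent to $\cC$.
\end{proof}

For $Z=-A_0$, Lemma~\ref{L:1.1} gives $\nu_k=I_k-2M$. The quantity that
separates the quartets is then
\begin{equation}\label{E:2.1}
\Omega_\mu=|\varphi_j|^2+|\varphi_l|^2-|\varphi_k|^2-|\varphi_{k'}|^2.
\end{equation}

We shall work with the quartets
$$
\mu(j;k,k')=(j,k+k'-j;k,k'),
$$
where $k,k'$ are fixed and $j$ is \emph{large}. This means that $|j|$ exceeds
a bound depending on $\varphi$ and on the fixed indices. The \emph{charge}
of a quartet $\mu$ in a set $J\subset\Z^d$ is the integer
$\langle\mathbf1_J,\mu\rangle$.

\begin{lemma}\label{L:2.3}
Suppose that $\varphi_k\varphi_{k'}\ne0$ and that $m_{\mu(j;k,k')}$ is
admissible for all large $j$. Then the following holds for all large $j$. If
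$F_\cQ$ is admissible and $\cQ'$ consists of the quartets of $\cQ$ with a
given charge in $\{j,k+k'-j\}$, then $F_{\cQ'}$ is admissible.
\end{lemma}

\begin{proof}
Let $l=k+k'-j$ and $m=m_{\mu(j;k,k')}$. The function
$$
Z=-i\{m,\bar m\}=I_kI_{k'}(I_j+I_l)-I_jI_lZ_1
$$
is admissible, where $Z_1=I_k+I_{k'}$ if $k\ne k'$ and $Z_1=4I_k$ if $k=k'$.
Since $\varphi_j,\varphi_l\to0$ as $|j|\to\infty$,
$$
\nu(\varphi)=|\varphi_k\varphi_{k'}|^2\big(\mathbf1_{\{j,l\}}+o(1)\big)
\quad\text{in }\ell^\infty.
$$
For large $j$, the number
$|\varphi_k\varphi_{k'}|^{-2}\langle\nu(\varphi),\mu\rangle$ is thus within
$1/4$ of the charge of $\mu$, for every quartet $\mu$. It remains to apply
Lemma~\ref{L:2.2}.
\end{proof}

\subsection{Interactions with two distant modes}

\begin{proposition}\label{P:2.4}
There is $c\in\Z^d$ such that the map $\sigma k=c-k$ has the following
properties. Let $k,k'\in\Z^d$, let $j$ be large, and let $\mu=\mu(j;k,k')$.
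\begin{itemize}
\item[\textup{(i)}] The function $m_\mu+m_{\sigma\mu}$ is admissible.
\item[\textup{(ii)}] If $|\varphi_p|\ne|\varphi_{\sigma p}|$ for some $p$,
then $m_\mu$ is admissible.
\item[\textup{(iii)}] If $c'\in\Z^d$ and $|\varphi_p|=|\varphi_{c'-p}|$ for
all $p$, then $c'=c$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step~1. The modes of maximal amplitude.} Let $I_*=\max_p|\varphi_p|^2$,
and let $K$ be the finite set where the maximum is attained. There is
$\beta>0$ such that $|\varphi_p|^2\le I_*-\beta$ for $p\notin K$. Choose
$n,n'\in K$ at maximal Euclidean distance, with $n=n'$ if $K$ is a
singleton, and set $c=n+n'$. The diameter of a finite set symmetric about
$c'/2$ is attained only by pairs symmetric about $c'/2$. This proves (iii).

We claim that $m_{\mu_j}$, where $\mu_j=(j,\sigma j;n,n')$, is admissible
for large $j$. Let $\mu'=(j_1,l_1;k_1,k_1')$ have the same frequency as
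$\mu_j$, and suppose that $k_1,k_1'\in K$. Put
$$
v=j-\sigma j,\qquad v_1=j_1-l_1,\qquad a=n-n',\qquad a_1=k_1-k_1'.
$$
By \eqref{E:1.1} and Lemma~\ref{L:1.1},
$$
v_1v_1^\top-vv^\top=a_1a_1^\top-aa^\top.
$$
The right-hand side is bounded independently of $j$. The left-hand side is
the symmetric part of $(v_1-v)(v_1+v)^\top$, so its Hilbert--Schmidt norm is
at least $|v_1-v||v_1+v|/\sqrt2$. Unless $v_1=\pm v$, this is at least
$|v|/\sqrt2$. For large $j$, we conclude that $v_1=\pm v$ and $a_1=\pm a$.
Order the lower pair so that $a_1=a$, and let $e=k_1-n=k_1'-n'$. Then
$$
|k_1-n'|^2+|n-k_1'|^2=|a+e|^2+|a-e|^2=2|a|^2+2|e|^2,
$$
and the maximality of $|a|$ gives $e=0$. Hence $\mu'=\mu_j$.

Every other quartet $\mu'$ of this frequency therefore has a lower vertex
outside $K$, so that $\Omega_{\mu'}\ge-2I_*+\beta$. On the other hand,
$\Omega_{\mu_j}\to-2I_*$ as $|j|\to\infty$. The claim follows from
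Lemma~\ref{L:2.2} applied to $A_\omega$ with $\omega=\omega_{\mu_j}$. By
Lemma~\ref{L:2.3}, we can now select quartets by their charge in
$\{j,\sigma j\}$, for any large $j$.

\emph{Step~2. Proof of \textup{(i)}.} Let $l=k+k'-j$ and
$\omega=\omega_\mu$. Note that $\omega\to+\infty$ as $|j|\to\infty$. By
\eqref{E:1.1} and Lemma~\ref{L:1.1}, a quartet is determined by its upper
pair and its frequency.

Suppose first that $k+k'=c$, so that $l=\sigma j$ and $\sigma\mu=\mu$. Select
from $A_\omega$ the quartets of charge $2$ in $\{j,\sigma j\}$. Their upper
pair is $(j,\sigma j)$, $(j,j)$, or $(\sigma j,\sigma j)$. The last two pairs
give a nonpositive frequency, so only $\mu$ remains.

If $k+k'\ne c$, the sets $\{j,\sigma j\}$ and $\{l,\sigma l\}$ are disjoint
for large $j$. Select the quartets of charge $1$ in each of them. Such a
quartet has one upper vertex in each set. For the upper pairs $(j,\sigma l)$
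and $(\sigma j,l)$, the difference of the vertices is $\pm(k+k'-c)$, so the
frequency is at most $q(k+k'-c)/2<\omega$. Thus only $\mu$ and $\sigma\mu$
remain. Since $b_\mu=b_{\sigma\mu}$, we obtain (i).

\emph{Step~3. Proof of \textup{(ii)}.} We may assume that
$|\varphi_p|>|\varphi_{\sigma p}|$. For $\mu'=\mu(j;p,p)$, as $|j|\to\infty$,
$$
\Omega_{\mu'}\to-2|\varphi_p|^2,\qquad
\Omega_{\sigma\mu'}\to-2|\varphi_{\sigma p}|^2.
$$
By (i) and Lemma~\ref{L:2.2}, $m_{\mu'}$ is admissible for large $j$. By
Lemma~\ref{L:2.3}, we can select quartets by their charge in $J=\{j,2p-j\}$.

If $k+k'=c$, then (ii) is the same as (i). Otherwise, for large $j$, the
charge of $\mu$ in $J$ is positive. The upper vertices of $\sigma\mu$ are
$c-j$ and $j+c-k-k'$. Since $2p\ne c$ and $k+k'\ne c$, neither belongs to $J$
when $j$ is large, and neither do the lower vertices. Thus $\sigma\mu$ has
charge zero, and $m_\mu$ can be selected from $m_\mu+m_{\sigma\mu}$.
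\end{proof}

\section{Approximate controllability}\label{S:3}

The following theorem contains the Main Theorem and covers all initial
states.

\begin{theorem}\label{T:3.1}
Assume \textup{(H)}, and let $s>d/2$ and $\psi^0\in H^s\setminus\{0\}$. The
closure in $H^s$ of $\{W_u(\psi^0):u\in\cU\}$ is $\Sigma(\psi^0)$.

If $\Sigma(\psi^0)$ is invariant under the group $S_t$, then for any
$\psi^1\in\Sigma(\psi^0)$ and $\e>0$ there is $T_*$ such that, for every
$T\ge T_*$, some control $u\in\cU$ supported in $(0,T)$ steers \eqref{E:0.1}
from $\psi^0$ to within $\e$ of $\psi^1$ at time $T$.
\end{theorem}

On the circle we also consider the equation
\begin{equation}\label{E:3.1}
i\p_t\psi=-\p_x^2\psi+(\kappa+u(t))|\psi|^2\psi,\qquad\kappa>0.
\end{equation}

\begin{theorem}\label{T:3.2}
Let $d=1$, let $s\ge1$ be an integer, and let $\psi^0\in H^s\setminus\{0\}$.
For any $\psi^1\in\Sigma(\psi^0)$ and $\e>0$, there are $T>0$ and $u\in\cU$
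supported in $(0,T)$ such that the solution of \eqref{E:3.1} issued from
$\psi^0$ satisfies $\|\psi(T)-\psi^1\|_s<\e$.
\end{theorem}

Both theorems rest on the next result, which is proved in
Section~\ref{SS:3.2}.

\begin{proposition}\label{P:3.3}
Let $\cC\subset\Sigma(\psi^0)$ be a closed set containing $\psi^0$. If $X_t$
is tangent to $\cC$ for every $t\ge0$, then $\cC=\Sigma(\psi^0)$.
\end{proposition}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{T:3.1}]
Let $\cC$ be the closure in question. It contains $\psi^0$, and it is
contained in $\Sigma(\psi^0)$ by Lemma~\ref{L:1.2}. Let $u,v\in\cU$, suppose
that $W_v(W_u(\psi^0))$ is defined, and let $\tau_n$ be given by
Lemma~\ref{L:1.1}. For large $n$, the functions $u$ and $v(\cdot-\tau_n)$
have disjoint supports, so their sum $u_n$ belongs to $\cU$. Since
$X_{t+\tau}=S_{-\tau}\circ X_t\circ S_\tau$,
$$
W_{u_n}(\psi^0)=S_{-\tau_n}W_v\big(S_{\tau_n}W_u(\psi^0)\big)
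\longrightarrow W_v(W_u(\psi^0)).
$$
By continuity, $W_v(\varphi)\in\cC$ whenever $\varphi\in\cC$ is in the domain
of $W_v$.

Now let $v\in C_c^\infty((0,\infty);\R)$ be arbitrary and $\varphi\in\cC$.
For small $h$ of either sign, $hv\in\cU$ and
$$
\cC\ni W_{hv}(\varphi)=\varphi+h\int v(t)X_t(\varphi)\,\dd t+O(h^2).
$$
Thus $\int v(t)X_t\,\dd t$ is tangent to $\cC$. Letting $v$ converge to a
Dirac mass, we see that $X_t$ is tangent for every $t\ge0$. By
Proposition~\ref{P:3.3}, $\cC=\Sigma(\psi^0)$.

For the second assertion, note that $\{S_{-T}\psi^1:T\in\R\}$ is a
precompact subset of $\Sigma(\psi^0)$. It is therefore covered by finitely
many open balls of radius $\e$ centered at points $W_{u_i}(\psi^0)$,
$u_i\in\cU$. Choose $T_*$ beyond the supports of the $u_i$. For each
$T\ge T_*$ there is $i$ such that
$$
\|S_TW_{u_i}(\psi^0)-\psi^1\|_s=\|W_{u_i}(\psi^0)-S_{-T}\psi^1\|_s<\e,
$$
and $S_TW_{u_i}(\psi^0)$ is the solution with control $u_i$ at time $T$.
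\end{proof}

\begin{proof}[Proof of the Main Theorem]
If $\psi^0$ is asymmetric, $\Sigma(\psi^0)$ is a level set of $(M,P)$. It is
invariant under $S_t$, so Theorem~\ref{T:3.1} applies. If $\psi^0$ is not
asymmetric, then by Lemma~\ref{L:1.2} no asymmetric state can be
approximately reached. Such states exist on every level set with $M>0$; see
Lemma~\ref{L:A.1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:3.2}]
Let $\Phi_t$ be the flow of \eqref{E:3.1} with $u=0$, which is global in
$H^s$. By~\cite{GK}, there is a homeomorphism of $H^s$ onto a weighted
$\ell^2$ space under which $\Phi_t$ rotates each coordinate with a frequency
that is constant along the orbit. Consequently, for each $\varphi\in H^s$
there are times $t_n\to\infty$ such that $\Phi_{t_n}\varphi\to\varphi$.

Let $\Phi^u_T$ be the solution map with control $u$, and let $\cC$ be the
closure of the set of states $\Phi^u_T\psi^0$, where $T>0$ and $u\in\cU$ is
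supported in $(0,T)$. By concatenation and continuity, $\cC$ is preserved by
all these maps. It is also preserved by $\Phi_{-t}$, $t>0$, since
$\Phi_{-t}\varphi=\lim\Phi_{t_n-t}\varphi$.

Take $v\ge0$ in $C_c^\infty((0,T))$ with integral one. For $\varphi\in\cC$
and small $|h|$, the curve $h\mapsto\Phi_{-T}\Phi_T^{hv}\varphi$ lies in
$\cC$. Its velocity at $h=0$ is
$$
\int_0^Tv(t)\,\big(D\Phi_t(\varphi)\big)^{-1}X_A(\Phi_t\varphi)\,\dd t,
$$
which converges to $X_A(\varphi)$ as $T\to0$. Hence $X_A$ is tangent to
$\cC$, and its flow $N_\lambda\psi=e^{-i\lambda|\psi|^2}\psi$ preserves
$\cC$.

The map $L_h=\Phi_h\circ N_{-\kappa h}$ therefore preserves $\cC$. By the
Duhamel formula, $L_h\psi=S_h\psi+o(h)$ uniformly on compact subsets of
$H^s$, and the Lipschitz constant of $L_h$ on a fixed ball is $1+O(|h|)$.
Summing the errors along the compact curve $\{S_\tau\varphi:|\tau|\le|t|\}$,
we obtain $L_{t/n}^n\varphi\to S_t\varphi$. Thus $S_t(\cC)=\cC$ for all
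$t\in\R$, and $X_t$ is tangent to $\cC$. The flow of $X_t$ also preserves
$\Sigma(\psi^0)$. Proposition~\ref{P:3.3}, applied to
$\cC\cap\Sigma(\psi^0)$, gives $\Sigma(\psi^0)\subset\cC$.
\end{proof}

\begin{corollary}\label{C:3.4}
Let $\psi^0$ be asymmetric. In the setting of either theorem, there is a
smooth function $u$ on $[0,\infty)$, with $\|u\|_{C^r}<\delta$ and
$u^{(n)}(t)\to0$ as $t\to\infty$ for all $n\ge0$, such that the solution is
global and its $\omega$-limit set in $H^s$ is the whole level set
$\Sigma(\psi^0)$. In particular,
$\limsup_{t\to\infty}\|\psi(t)\|_s=\infty$.
\end{corollary}

\begin{proof}
Choose a sequence $(\chi^n)$ each of whose tails is dense in
$\Sigma(\psi^0)$. At stage $n$, wait for one unit of time and then steer the
solution to within $1/n$ of $\chi^n$, using a control whose $C^{r+n}$ norm is
less than $\delta/(n+1)$. This is possible because the solution remains
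asymmetric, by Lemma~\ref{L:1.2}. Finally, $\Sigma(\psi^0)$ is unbounded in
$H^s$: one can place half of the mass at two opposite distant modes and let
the other half carry the momentum.
\end{proof}

\begin{remark}\label{R:3.5}
Odd extension identifies the equation on $(0,\pi)$ with Dirichlet conditions
with the equation for odd functions on the circle. Let
$\psi^0=\sum_{n\ge1}a_n\sin nx\in H_0^1(0,\pi)$. If $a_1a_2\ne0$, then
$\Sigma(\psi^0)$ is the sphere of all odd states of the same mass. Hence
every state of that mass is approximately reachable in $H_0^1$. From the
ground state $\sin x$, the approximately reachable states are exactly those
of the same mass that are symmetric about $\pi/2$.

Also, the change of time $\tau=\int_0^ta(t')\,\dd t'$ turns
$i\p_t\psi=-a(t)\p_x^2\psi+|\psi|^2\psi$ into \eqref{E:3.1} with
$\kappa+u=1/a$. Thus Theorem~\ref{T:3.2} also gives controllability by an
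arbitrarily weak modulation of the dispersion.
\end{remark}

\subsection{Proof of Proposition~\ref{P:3.3}}\label{SS:3.2}

\emph{Step~1. Reductions.} If $\Lambda(\psi^0)$ is a point, then
$\Sigma(\psi^0)$ is the circle $\{e^{i\alpha}\psi^0\}$, which is an orbit of
$X_0$. Otherwise, write $\Lambda(\psi^0)=k_0+B\Z^{d'}$, where $B$ is an
integer matrix of rank $d'\ge1$, and index the Fourier coefficients by
$\Z^{d'}$. The $H^s$ norm is replaced by an equivalent one, and $s>d'/2$. By
\eqref{E:1.1}, the fields $X_t$ become those of the matrix $B^\top GB$. This
matrix satisfies (H): if $N$ is rational and symmetric and
$\tr(B^\top GBN)=0$, then $BNB^\top=0$, so $N=0$. The level sets of $(M,P)$
and the reflections preserving the coset correspond to those of the new
lattice. We may thus assume that $\Lambda(\psi^0)=\Z^d$.

Write $E=E(\psi^0)$ and $\Sigma=\Sigma(\psi^0)$. At most one reflection fixes
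$\psi^0$. Indeed, $c=2P/M$, and the function
$k\mapsto\gamma e^{i\theta\cdot k}$ is determined on the spectrum of
$\psi^0$, hence on $\Z^d$. There are two cases.
\begin{itemize}
\item[(A)] The state $\psi^0$ is asymmetric and $E=H^s$. We let
$\Gamma=\Z^d$, and we let $\Sigma^\circ$ be the set of asymmetric states in
$\Sigma$.
\item[(B)] One reflection $R$ fixes $\psi^0$. Since $R^2$ is scalar,
$R^2=\Id$. The space $E$ is the fixed space of $R$, and $\Sigma$ is a sphere
in $E$. We let $\Sigma^\circ=\{\psi\in\Sigma:\Lambda(\psi)=\Z^d\}$. If
$c/2\in\Z^d$ and $\gamma e^{i\theta\cdot c/2}=-1$, the coefficient
$\psi_{c/2}$ vanishes on $E$, and we set $\Gamma=\Z^d\setminus\{c/2\}$.
Otherwise, we set $\Gamma=\Z^d$.
\end{itemize}
In both cases, $\Sigma^\circ$ contains $\psi^0$ and is open in $\Sigma$. It is
dense in $\Sigma$ and connected, by Lemma~\ref{L:A.1}. It is a smooth
submanifold of $E$ of codimension $d+1$ in case (A), where $\dd M$ and the
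components of $\dd P$ are independent because the spectrum lies in no affine
hyperplane. In case (B) the codimension is $1$.

Let $V(\varphi)\subset E^*$ be the span of the restrictions of
$\dd M(\varphi)$ and of the components of $\dd P(\varphi)$. By
Lemma~\ref{L:1.4}, it suffices to show that, for
$\varphi\in\cC\cap\Sigma^\circ$, all normals to $\cC\subset E$ at $\varphi$
belong to $V(\varphi)$. Every element of $V(\varphi)$ is a normal, and
$\dim V(\varphi)$ is constant on $\Sigma^\circ$. Hence we may replace
$\varphi$ by $w(\varphi)\in\Sigma^\circ$, where $w$ is any $C^1$
diffeomorphism of $E$ preserving $\cC$.

We apply Lemma~\ref{L:1.3} in $E$ to the functions $\psi_p$ and
$I_p-I_{p'}$, where $p,p'\in\Z^d$. A field on $H^s$ tangent to $\cC$ takes
values in $E$ at the points of $\cC$. Composing it with a bounded projection
onto $E$, we get a tangent field on $E$ with the same values on $\cC$. We may
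therefore assume that every function $F$ admissible at $\varphi$ satisfies
\begin{align}
\varphi_p=0&\quad\Longrightarrow\quad
\p_{\psi_p}F(\varphi)=\p_{\bar\psi_p}F(\varphi)=0,\label{E:3.2}\\
|\varphi_p|=|\varphi_{p'}|&\quad\Longrightarrow\quad
\{I_p-I_{p'},F\}(\varphi)=0.\label{E:3.3}
\end{align}
Let $\sigma$ be given by Proposition~\ref{P:2.4} at $\varphi$. In case (B),
part (iii) of that proposition shows that $\sigma$ is the map $k\mapsto c-k$
associated with $R$.

\medskip\noindent
\emph{Step~2. The spectrum $S$ of $\varphi$ contains every $p$ with
$\sigma p\ne p$.} First, $S$ is infinite. Otherwise, take a linear form that
is injective on $\Z^d$, and let $n_+\ne n_-$ be the points of $S$ where it is
largest and smallest. Then $2n_+-n_-\notin S$, while the Fourier coefficient
of $|\varphi|^2\varphi$ at this point is
$\varphi_{n_+}^2\bar\varphi_{n_-}\ne0$. This contradicts \eqref{E:3.2} with
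$F=A$.

Let $k,k'\in S$, let $j\in S$ be large, and put $l=k+k'-j$ and
$\mu=\mu(j;k,k')$. The derivative of $m_\mu+m_{\sigma\mu}$ with respect to
$\psi_l$ is $\varphi_j\bar\varphi_k\bar\varphi_{k'}$, or twice this number if
$\sigma\mu=\mu$. By \eqref{E:3.2}, $l\in S$. Applying this with the pair
$(k,k)$ and then with $(k,k')$, we find that $j+k'-k\in S$ for all large
$j\in S$. The differences $k'-k$ generate $\Z^d$. Thus, for every
$a\in\Z^d$, we have $j+a\in S$ for all large $j\in S$. Writing
$a-j=(2k-j)+(a-2k)$, we see that also $a-j\in S$ for all large $j\in S$.

Suppose that $p\notin S$. Take $k\in S$ and a large $j\in S$, so that
$l=k+p-j\in S$, and let $\mu=\mu(j;k,p)$. Then
\begin{equation}\label{E:3.4}
\p_{\bar\psi_p}m_\mu(\varphi)=\varphi_j\varphi_l\bar\varphi_k\ne0.
\end{equation}
If $\sigma p\ne p$, then either $\sigma\mu=\mu$, or $m_{\sigma\mu}$ does not
depend on $\bar\psi_p$. In both situations, \eqref{E:3.2} fails for
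$F=m_\mu+m_{\sigma\mu}$. Hence $\sigma p=p$.

\medskip\noindent
\emph{Step~3. In case \textup{(A)}, $|\varphi_p|\ne|\varphi_{\sigma p}|$ for
some $p$.} We shall use twice the following observation.
\begin{itemize}
\item[$(*)$] Let $f$ be a map from $S$ to an abelian group such that
$f(k)+f(k')$ depends only on $k+k'$. Then $f$ is the sum of a constant and a
homomorphism defined on $\Z^d$.
\end{itemize}
Indeed, $f(k+a)-f(k)$ does not depend on $k$, as long as $k,k+a\in S$. Since
$S$ omits at most one point, this difference is defined for all $a\in\Z^d$
and is additive in $a$.

Suppose that $|\varphi_p|=|\varphi_{\sigma p}|$ for all $p$. Then
$\rho_k=\varphi_{\sigma k}/\varphi_k$ has modulus one for $k\in S$. Let
$k,k'\in S$, let $j$ be large, and put $l=k+k'-j$ and $\mu=\mu(j;k,k')$. If
$\sigma\mu\ne\mu$, then
$$
\{I_j-I_{\sigma j},m_\mu+m_{\sigma\mu}\}=-i(m_\mu-m_{\sigma\mu}).
$$
By \eqref{E:3.3}, $m_\mu(\varphi)=m_{\sigma\mu}(\varphi)$, and this equality
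is trivial if $\sigma\mu=\mu$. It reads $\rho_k\rho_{k'}=\rho_j\rho_l$. The
same $j$ can be used for two pairs with the same sum, so $\rho_k\rho_{k'}$
depends only on $k+k'$. By $(*)$,
$\varphi_{\sigma k}=\gamma'e^{i\theta'\cdot k}\varphi_k$ on $S$ for some
$\theta'$ and $|\gamma'|=1$. At a point outside $S$, both sides vanish. Thus
a reflection fixes $\varphi$, which contradicts $\varphi\in\Sigma^\circ$.

\medskip\noindent
\emph{Step~4. We have $S=\Gamma$.} In case (A), Step~3 and
Proposition~\ref{P:2.4}(ii) show that $m_\mu$ itself is admissible. Then
\eqref{E:3.4} contradicts \eqref{E:3.2} for any $p\notin S$. In case (B), let
$p=\sigma p\notin S$, and let $\mu$ be as in \eqref{E:3.4}. Since
$R\varphi=\varphi$,
$$
\p_{\bar\psi_p}(m_\mu+m_{\sigma\mu})(\varphi)
=\big(1+\gamma e^{i\theta\cdot p}\big)
\varphi_{\sigma j}\varphi_{\sigma l}\bar\varphi_{\sigma k}.
$$
By \eqref{E:3.2}, $\gamma e^{i\theta\cdot p}=-1$, that is, $p\notin\Gamma$.

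\medskip\noindent
\emph{Step~5. The normals.} Let $\ell$ be a normal at $\varphi$. In case (B),
extend it to $H^s$ by composing with $(\Id+R)/2$. Write
$\ell(h)=\Real\sum_k\bar\lambda_kh_k$ with $\lambda\in H^{-s}$. In case (B),
$R\lambda=\lambda$. Put $\zeta=i\lambda$. For a real function $F$ of finitely
many Fourier coefficients,
$$
\ell(X_F(\varphi))=\tfrac12\,\dd F(\varphi)[\zeta].
$$
Hence $\dd F(\varphi)[\zeta]=0$ for every admissible complex function $F$ of
this kind.

Set $\xi_k=\zeta_k/\varphi_k$ for $k\in\Gamma$. Let $k,k'\in\Gamma$, let $j$
be large, and put $l=k+k'-j$ and $\mu=\mu(j;k,k')$. Then
$$
\dd m_\mu(\varphi)[\zeta]
=m_\mu(\varphi)\,(\xi_j+\xi_l+\bar\xi_k+\bar\xi_{k'}),
\qquad m_\mu(\varphi)\ne0.
$$
The left-hand side vanishes. In case (A), this is because $m_\mu$ is
admissible. In case (B), it equals $\dd m_{\sigma\mu}(\varphi)[\zeta]$ by
\eqref{E:1.4}, and $m_\mu+m_{\sigma\mu}$ is admissible. Therefore
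\begin{equation}\label{E:3.5}
\xi_j+\xi_l+\bar\xi_k+\bar\xi_{k'}=0.
\end{equation}
In particular, $\xi_k+\xi_{k'}$ depends only on $k+k'$. By $(*)$,
$\xi_k=\alpha+\alpha'\cdot k$ with $\alpha\in\C$ and $\alpha'\in\C^d$.
Substituting into \eqref{E:3.5} gives
$2\Real\alpha+\Real\alpha'\cdot(k+k')=0$ for all $k,k'\in\Gamma$, so $\alpha$
and $\alpha'$ are purely imaginary. Thus
$$
\lambda_k=(a+a'\cdot k)\varphi_k,\qquad a\in\R,\quad a'\in\R^d.
$$
This also holds for $k\notin\Gamma$, where both sides vanish. We conclude
that $\ell=\frac12(a\,\dd M+a'\cdot\dd P)\in V(\varphi)$.

By Lemma~\ref{L:1.4}, $\Sigma^\circ\subset\cC$. Since $\cC$ is closed and
$\Sigma^\circ$ is dense in $\Sigma$, the proposition follows. \qed

\appendix
\refstepcounter{section}
\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}

\subsection{Proof of Lemma~\ref{L:1.3}}

Let $\mathcal B$ be the Banach space of bounded $C^1$ maps $f:E\to E$ with
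bounded derivative, and fix $\eta\in(0,1/2)$. If $\|f\|_{\mathcal B}<\eta$,
then $\Id+f$ is a $C^1$ diffeomorphism, and its inverse depends continuously
on $f$ in the uniform norm. Since $\cC$ is closed, the nonempty set
$$
\mathcal G=\{f\in\mathcal B:\|f\|_{\mathcal B}<\eta,\ (\Id+f)(\cC)=\cC\}
$$
is relatively closed in an open ball of $\mathcal B$. It is therefore a Baire
space. The subsets
$$
\mathcal G_n=\{f\in\mathcal G:g_n(\varphi+f(\varphi))=0\}
$$
are closed, so their boundaries in $\mathcal G$ are nowhere dense. Choose $f$
outside all these boundaries, and set $w=\Id+f$ and $\varphi'=w(\varphi)$.
Then $\|\varphi'-\varphi\|<\eta$.

If $g_n(\varphi')=0$, then $f$ is an interior point of $\mathcal G_n$. Let
$Y$ be tangent to $\cC$ near $\varphi'$. Multiplying by a cutoff function, we
may assume that $Y\in\mathcal B$ and that $Y$ is tangent everywhere. Then
$e^{tY}\circ w-\Id$ belongs to $\mathcal G$ for small $t$, and it tends to
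$f$ in $\mathcal B$ as $t\to0$. Hence $g_n(e^{tY}\varphi')=0$ for small $t$.
Differentiating at $t=0$ completes the proof.

\subsection{Proof of Lemma~\ref{L:1.4}}

Suppose that $\mathcal N\not\subset\cC$. By connectedness,
$\cC\cap\mathcal N$ has a boundary point $\varphi$ in $\mathcal N$. Choose a
smooth local diffeomorphism $\chi$ of $E$ near $\varphi$, with
$\chi(\varphi)=0$, that maps $\mathcal N$ onto an open subset of a closed
subspace $E_0$. Let $\cC_0\subset E_0$ be the part of the image of $\cC$ that
lies in a small closed ball centered at $0$. This set is closed, and $0$ is
one of its boundary points in $E_0$.

In a Hilbert space, the points that have a nearest point in a given nonempty
closed set are dense; see~\cite[Section~1.6]{CLSW}. Thus there is
$y\in E_0\setminus\cC_0$, arbitrarily close to $0$, with a nearest point
$x\in\cC_0$. We may assume that $x$ is inside the ball. For $x'\in\cC_0$,
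$$
2\langle y-x,x'-x\rangle\le\|x'-x\|^2.
$$
Therefore $h\mapsto\langle y-x,D\chi(\chi^{-1}x)h\rangle$ is a normal to
$\cC$ at $\chi^{-1}x$. It does not vanish on the tangent space of
$\mathcal N$, because $y-x\in E_0\setminus\{0\}$. This contradicts the
assumption.

\subsection{Connectedness of the regular part}

\begin{lemma}\label{L:A.1}
On every level set of $(M,P)$ in $H^s$ with $M>0$, the asymmetric states form
a dense path-connected subset. In case \textup{(B)} of Section~\ref{SS:3.2},
the set $\Sigma^\circ$ is dense in $\Sigma$ and path-connected.
\end{lemma}

\begin{proof}
In each situation, let $\psi,\psi'$ be two points of the ambient set. It is
enough to join both to a common state $\psi^*$ by paths that lie in the
required subset, except possibly at their starting points.

Consider a level set of $(M,P)$. There is a positive, rapidly decreasing
sequence $I^*=(I_k^*)$ with this mass and momentum: add a suitable finitely
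supported nonnegative sequence to a small multiple of $e^{-|k|^2}$. If
$c=2P/M\notin\Z^d$, no state on the level set is fixed by a reflection. If
$c\in\Z^d$, put $D(I)=(I_k-I_{c-k})_k$. The image under $D$ of the finitely
supported sequences with zero mass and momentum is infinite-dimensional.
After a small perturbation of $I^*$, we may thus assume that $D(I^*)$ is a
multiple of neither $D(I(\psi))$ nor $D(I(\psi'))$.

Write $\psi_k=|\psi_k|e^{i\alpha_k}$ with $\alpha_k\in[0,2\pi)$, and set
$$
\psi_k(t)=\big((1-t)|\psi_k|^2+tI_k^*\big)^{1/2}e^{i(1-t)\alpha_k},
\qquad0\le t\le1.
$$
This path stays on the level set and is continuous in $H^s$ by dominated
convergence. For $t>0$, its spectrum is $\Z^d$, and its moduli are not
symmetric about $P/M$. Hence $\psi(t)$ is asymmetric. The path constructed
from $\psi'$ has the same endpoint.

In case (B), the coefficients of an element of $E$ can be chosen freely at
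one point of each orbit of $k\mapsto c-k$ in $\Gamma$. Choose
$\psi^*\in\Sigma$ so that, for each $k\in\Gamma$, the number $\psi_k^*$ is a
real multiple of neither $\psi_k$ nor $\psi_k'$. For $t\in(0,1]$, the states
$(1-t)\psi+t\psi^*$ and $(1-t)\psi'+t\psi^*$ have spectrum $\Gamma$.
Normalizing their mass gives the required paths.
\end{proof}

\end{document}
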